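\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\dinf}{\delta_\Gamma^\infty}
\newcommand{\Ldiv}{\Lambda_\Gamma^{div}}
\newcommand{\Lslow}{\Lambda_\Gamma^{slow}}
\newcommand{\hesc}{h_\Gamma^{esc}}
\newcommand{\dpar}{\delta_\Gamma^{par}}

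\begin{document}

\title[Entropy at infinity and divergent geodesics]{On the entropy at infinity and the Hausdorff dimension of divergent geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the entropy at infinity of the geodesic flow on any non-elementary manifold of pinched negative curvature. Either it is the critical exponent of a parabolic subgroup, or it equals both the Hausdorff dimension of the directions that diverge at sublinear speed and the limiting entropy of compact invariant sets that escape to infinity. It follows that a Kleinian group, in any dimension, has finite Bowen--Margulis--Sullivan measure whenever its non-radial limit points have smaller Hausdorff dimension than its limit set. We also prove that the entropy at infinity is the maximal entropy of an infinite, ergodic and conservative Radon measure, which settles a problem of Riquelme and Velozo.
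\end{abstract}

\maketitle

\section{Introduction}

Sullivan \cite{Su} proved in 1984 that the Bowen--Margulis--Sullivan measure of a geometrically finite Kleinian group is finite. For such a group all but countably many limit points are radial \cite{BM}. Dal'Bo, Otal and Peign\'e \cite{DOP} extended Sullivan's theorem to variable curvature, under the condition that each parabolic subgroup has smaller critical exponent than the whole group.

On a geometrically infinite manifold the role of the parabolic exponents is played by the \emph{entropy at infinity} of Schapira and Tapie \cite{ST}. When it is smaller than the critical exponent, the manifold is called \emph{strongly positively recurrent}, and the Bowen--Margulis--Sullivan measure is again finite \cite{ST,CDST}. The entropy at infinity can be described through excursions, periodic orbits or invariant measures \cite{GST}. Riquelme and Velozo \cite{RV} showed that it is the Hausdorff dimension of the recurrent directions that diverge on average, and pointed out that no simple formula is available beyond the geometrically finite case. All these descriptions allow the orbits to keep returning to a fixed compact set, and in a cusp this cannot be avoided.

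We show here that parabolic subgroups are the only obstruction. Any entropy at infinity that they do not account for is carried by geodesics that never come back.

\subsection{Statements of the main results}
Let $\tM$ be a complete simply connected Riemannian manifold with sectional curvatures in $[-b^2,-1]$. Let $\Gamma$ be a discrete, torsion free, non-elementary group of isometries of $\tM$, and let $(g_t)$ be the geodesic flow of $\M=\tM/\Gamma$. We write $\delta_\Gamma$ for the critical exponent, $\dinf$ for the entropy at infinity (see Section \ref{ss:exp}), $\Lambda_\Gamma$ for the limit set and $\Lambda_\Gamma^{rad}$ for the radial limit set. Hausdorff dimension, denoted by $\HD$, refers to a Gromov--Bourdon visual metric.

Fix $o\in\tM$ and call $\rho(x)=d(x,\Gamma o)$ the \emph{depth} of a point $x\in\tM$. We also view $\rho$ as a function on $\M$ and on $T^1\M$. For $\xi\in\partial_\infty\tM$, let $\xi_t$ be the point of the ray $[o,\xi)$ at distance $t$ from $o$.

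\begin{definition}
The sets of {\bf divergent} and of {\bf slowly divergent} limit points are
\[
\Ldiv=\{\xi\in\Lambda_\Gamma:\rho(\xi_t)\to\infty\}=\Lambda_\Gamma\setminus\Lambda_\Gamma^{rad},
\qquad
\Lslow=\{\xi\in\Ldiv:\rho(\xi_t)/t\to0\}.
\]
The {\bf escaping entropy} is
\[
\hesc=\lim_{R\to\infty}\sup\{h_{top}(Z): Z\subseteq T^1\M\text{ compact and invariant},\ \rho\ge R\text{ on }Z\}.
\]
\end{definition}

Let $\dpar$ be the supremum of the critical exponents $\delta_P$ of the parabolic subgroups $P<\Gamma$. Empty suprema, and the dimension of the empty set, are taken to be zero. Our main result is the following.

\begin{theorem}\label{main}
Let $\M$ be a complete, non-elementary manifold of pinched negative curvature. Then
\[
\dinf=\max\{\dpar,\HD(\Lslow)\}=\max\{\dpar,\hesc\}.
\]
More precisely, at least one of the following holds:
\begin{enumerate}
\item[(i)] $\dinf=\delta_P$ for some parabolic subgroup $P<\Gamma$;
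\item[(ii)] $\dinf=\HD(\Lslow)=\hesc$, and for every function $\varphi(t)\to\infty$ the points $\xi\in\Lslow$ with $\rho(\xi_t)\le\varphi(t)$ for all large $t$ already form a set of dimension $\dinf$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the topology or the injectivity radius of $\M$. The first consequence extends the parabolic gap criterion of \cite{DOP} to all manifolds.

\begin{corollary}\label{cor:spr}
$\M$ is strongly positively recurrent if and only if $\HD(\Lslow)<\delta_\Gamma$ and $\delta_P<\delta_\Gamma$ for every parabolic subgroup $P<\Gamma$.
\end{corollary}

In constant curvature the condition on parabolic subgroups always holds. Sullivan's theorem therefore remains true when the non-radial limit set, instead of being countable, merely has smaller dimension than the limit set.

\begin{corollary}\label{cor:klein}
Let $\Gamma$ be a discrete, torsion free, non-elementary group of isometries of $\mathbb{H}^n$, not necessarily finitely generated. If
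\[
\HD(\Lambda_\Gamma\setminus\Lambda_\Gamma^{rad})<\HD(\Lambda_\Gamma),
\]
then $\mathbb{H}^n/\Gamma$ is strongly positively recurrent. In particular, $\Gamma$ is of divergence type, its Bowen--Margulis--Sullivan measure is finite, and $\#(\Gamma o\cap B(o,T))\sim Ce^{\delta_\Gamma T}$ for some $C>0$.
\end{corollary}

Thus the non-radial limit set has the full dimension of $\Lambda_\Gamma$ for every Kleinian group with infinite Bowen--Margulis--Sullivan measure, whatever the value of $\delta_\Gamma$. Combining Theorem \ref{main} with \cite{RV}, we can also compare divergence with divergence on average. Recall that a ray diverges on average if the proportion of time that its projection spends in any given compact set tends to zero.

\begin{corollary}\label{cor:da}
The limit points whose rays diverge on average form a set of dimension $\max\{\dpar,\HD(\Ldiv)\}$. If $\Gamma$ has no parabolic elements, this set has the same dimension as $\Ldiv$.
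\end{corollary}

Both terms in Theorem \ref{main} are needed. A geometrically finite manifold with a cusp has $\HD(\Lslow)=0<\dinf$, whereas an infinite cyclic cover of a closed manifold has $\dpar=0<\dinf$. Nor can $\Lslow$ be replaced by $\Ldiv$: a non-elementary normal cover of a closed hyperbolic $n$-manifold with non-amenable deck group has $\dinf\le\delta_\Gamma<n-1=\HD(\Ldiv)$, by \cite{Br} and \cite{BJ}.

\medskip\noindent
{\bf A variational principle for infinite measures.}
Let $M_\infty$ be the set of flow invariant Radon measures on $T^1\M$ that are infinite, ergodic and conservative. As in \cite{Led,RV}, the entropy $h(m)$ of $m\in M_\infty$ is the exponential rate of decay of the measure of dynamical balls. We take these balls in the universal cover, as in \cite{PPS}; see Definition \ref{def:ent}. Riquelme and Velozo proved that $h(m)\le\dinf$ and asked whether this bound is sharp \cite[Theorem 1.4 and Remark 1.5]{RV}.

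\begin{theorem}\label{vp}
If $\M$ is not convex cocompact, then
\[
\{h(m):m\in M_\infty\}=[0,\dinf].
\]
If $\dinf>0$, the maximum is attained by uncountably many mutually singular measures.
\end{theorem}

The choice of dynamical balls matters. Definition 5.2 of \cite{RV} is written with balls taken in $T^1\M$ itself; let $h^\flat(m)\le h(m)$ be the resulting quantity. The two agree when the injectivity radius of $\M$ is bounded below. In the presence of cusps the question has a negative answer for $h^\flat$, already on hyperbolic surfaces of finite area, where $\dinf=1/2$.

\begin{proposition}\label{flat}
If $\M$ is geometrically finite, then $h^\flat(m)=0$ for every $m\in M_\infty$.
\end{proposition}

\subsection{Motivation and previous works}
Fern\'andez and Meli\'an \cite{FM} proved that on a hyperbolic surface of infinite area the divergent directions have dimension one. G\"onye \cite{Go} studied fast escape in dimensions two and three under bounds on the injectivity radius. Kapovich and Liu \cite{KL2} constructed a geometrically infinite Fuchsian group with $\HD(\Ldiv)=0$. The closest work to ours is that of Mj and Yang \cite{MY}, who ask when $\Ldiv$ has maximal dimension. They prove that it does for infinite normal covers of finite volume manifolds, for hyperbolic surfaces with zero Cheeger constant, and for finitely generated geometrically infinite Kleinian groups in dimension three. Each case has its own source of distant geodesics: deck transformations, F{\o}lner subsurfaces, or model manifolds. The last two cases and the theorem of \cite{FM} follow from the special case $\delta_\Gamma=n-1$ of Corollary \ref{cor:klein}, in which strong positive recurrence forces finite volume.

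Theorem \ref{main} is also a quantitative counterpart of Bonahon's theorem that a geometrically infinite manifold has closed geodesics leaving every compact set \cite{Bon}. That theorem was extended to pinched curvature by Kapovich and Liu \cite{KL1} and to Gromov hyperbolic spaces by C.~Yang and W.~Yang \cite{YY}. In homogeneous dynamics, the analogue of Corollary \ref{cor:da} for singular matrices follows from \cite{KKLM} and \cite{DFSU}. No such statement holds for general non-compact hyperbolic systems. For instance, the Markov shift with $2^L$ loops of each length $L$ at a single vertex has entropy at infinity $\log2$ and no divergent orbit.

What distinguishes geodesic flows is that an excursion can be traversed backwards. We select excursions which realize $\dinf$, all leaving along one ray and returning along another. Reversing one of them yields a geodesic line that passes from the second ray to the first while remaining far away, and this line lets us concatenate the other excursions without coming back. The procedure fails only if the excursions lie in a single coset of a parabolic subgroup.

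Some ingredients have precedents. Concentrating excursions near a boundary point is a step in \cite{RV}, and lines joining a non-radial point to its translates are used in \cite{YY}. Our Cantor set follows the tree construction of Bishop and Jones \cite{BJ}, with repeated loops joined by bridges as in \cite{FM,MY}.

\section{Preliminaries}

\subsection{Boundary at infinity and comparison estimates}
Geodesics are parametrized by arc length. We write $|\gamma|=d(o,\gamma o)$, and denote by $\pi$ the footpoint map and by $d_S$ the Sasaki distance. The visual metric at $x$ is $d_x(\xi,\eta)=e^{-\langle\xi,\eta\rangle_x}$, where $\langle\cdot,\cdot\rangle_x$ is the Gromov product. Different base points give bi-Lipschitz equivalent metrics. We use the following standard facts (see \cite{GH} and \cite[Chapter 2]{PPS}).

\begin{enumerate}
\item[(H1)] There is $\Delta>0$ such that each side of a geodesic triangle or quadrilateral, possibly with vertices at infinity, lies in the $\Delta$-neighborhood of the union of the other sides. By convexity, two segments whose corresponding endpoints are within distance $C$ lie in the $C$-neighborhoods of each other.
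\item[(H2)] Given $C,r>0$ there is $N$ with the following property. For $T\ge1$ and $x,y\in\tM$, the vectors $v\in T^1\tM$ with $d(\pi v,x)\le C$ and $d(\pi g_Tv,y)\le C$ can be divided into $N$ classes, in each of which $d_S(g_tv,g_tw)\le r$ for $0\le t\le T$.
\item[(H3)] Given $C,r>0$ there is $a$ with the following property. If the corresponding endpoints of two segments $\sigma:[0,T]\to\tM$ and $\sigma'$ are within distance $C$, then after a shift of the parameter of $\sigma'$ we have $d_S(\dot\sigma(t),\dot\sigma'(t))\le r$ for $a\le t\le T-a$.
\item[(H4)] If two rays from $x$ are at distance at least $1$ at time $t$, their endpoints are at $d_x$-distance at least $e^{-t}$. The set $\{\zeta\in\partial_\infty\tM:\langle\zeta,y\rangle_x\ge t\}$ has $d_x$-diameter $O(e^{-t})$, uniformly in $y\in\tM$.
\end{enumerate}

\subsection{Critical exponents and entropy at infinity}\label{ss:exp}
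For $A\subseteq\Gamma$ let
\[
\delta(A)=\limsup_{L\to\infty}\frac1L\log^+\#\{\gamma\in A:|\gamma|\le L\}.
\]
Thus $\delta_\Gamma=\delta(\Gamma)$, and $\HD(\Lambda_\Gamma^{rad})=\delta_\Gamma$ by \cite{BJ,Pau}. Let $B_R$ be the closed ball of radius $R$ about $o$. Let $\Gamma_R$ be the set of $\gamma\in\Gamma$ for which some segment from $B_R$ to $\gamma B_R$ meets $\Gamma B_R$ only within $B_R\cup\gamma B_R$. The \emph{entropy at infinity} is
\[
\dinf=\lim_{R\to\infty}\delta(\Gamma_R).
\]
Other exhaustions by compact sets give the same limit; see \cite[Section 7]{ST} and \cite[Section 4]{GST}. If $\M$ is convex cocompact, then $\dinf=0$.

We need a family of excursions whose first and last parts are controlled uniformly in $R$. Define
\[
\G_R=\big\{\gamma\in\Gamma:\ \rho(x)\ge\min\{d(o,x),d(x,\gamma o),R\}-2\Delta\ \text{ for all }x\in[o,\gamma o]\big\}.
\]
These sets decrease with $R$ and are closed under inversion.

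\begin{lemma}\label{tent}
\leavevmode
\begin{enumerate}
\item Suppose that $\rho\ge R$ on a segment $[x,y]$, and let $\alpha o$ and $\beta o$ be points of $\Gamma o$ nearest to $x$ and $y$. Then $\alpha^{-1}\beta\in\G_R$.
\item $\delta(\G_R)$ decreases to $\dinf$ as $R\to\infty$.
\item If $\M$ is not convex cocompact, every $\G_R$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A point $w\in[\alpha o,\beta o]$ is within $\Delta$ of some $w'\in[\alpha o,x]\cup[x,y]\cup[y,\beta o]$. If $w'\in[x,y]$, then $\rho(w)\ge R-\Delta$. If $w'\in[\alpha o,x]$, then $\rho(w')=d(\alpha o,w')$ because $\alpha o$ is nearest to $x$. Hence $\rho(w)\ge d(\alpha o,w)-2\Delta$. The third case is symmetric.

(2) Let $\gamma\in\Gamma_R$ with $|\gamma|>2R$. On the part of the defining segment between $B_R$ and $\gamma B_R$ we have $\rho\ge R$, and its endpoints are at distance exactly $R$ from $o$ and $\gamma o$. By (1), $\gamma\in\G_R$. Hence $\delta(\Gamma_R)\le\delta(\G_R)$.

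Conversely, put $R'=R+2\Delta+1$ and let $\gamma\in\G_{R'}$ with $|\gamma|>2R'$. We have $\rho>R$ on the part of $[o,\gamma o]$ at distance at least $R'$ from both ends. Extend this part in both directions until $\rho=R$. Its endpoints then lie in $\alpha B_R$ and $\gamma\beta B_R$ with $|\alpha|,|\beta|\le R+R'$, and $\alpha^{-1}\gamma\beta\in\Gamma_R$. There are finitely many such $\alpha$ and $\beta$, so $\delta(\G_{R'})\le\delta(\Gamma_R)$.

(3) The function $\rho$ is unbounded on the union of the lines with endpoints in $\Lambda_\Gamma$. These lines are limits of segments between points of $\Gamma o$, so such segments contain points of arbitrarily large depth $H$. Apply (1) to the maximal subsegment around such a point on which $\rho\ge R$. This gives $\gamma\in\G_R$ with $|\gamma|\ge2H-4R$.
\end{proof}

\section{Piecewise geodesics far from the orbit}\label{sec:pw}

In this section $\M$ is not convex cocompact.

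\subsection{Two rays that carry the entropy at infinity}

\begin{lemma}\label{families}
There exist $\eta^+,\eta^-\in\partial_\infty\tM$, integers $L_n\ge2n$ and non-empty finite sets $\A_n\subseteq\G_n$ such that:
\begin{enumerate}
\item $L_n\le|\gamma|<L_n+1$ for $\gamma\in\A_n$, and $\frac1{L_n}\log\#\A_n\to\dinf$;
\item $\gamma o\to\eta^+$ and $\gamma^{-1}o\to\eta^-$ as $n\to\infty$, uniformly over $\gamma\in\A_n$;
\item $\rho(\eta^\pm_t)\ge t-2\Delta$ for every $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a metric on the compact space $(\tM\cup\partial_\infty\tM)^2$, and cover this space by finitely many sets of diameter at most $1/n$, say $q_n$ of them. Since $\G_n$ is infinite, there are arbitrarily large integers $L$ for which the number $N$ of $\gamma\in\G_n$ with $L\le|\gamma|<L+1$ is positive and satisfies $|\frac1L\log N-\delta(\G_n)|\le1/n$. Choose such an $L=L_n\ge\max\{2n,n\log q_n\}$. For at least $N/q_n$ of these elements the pair $(\gamma o,\gamma^{-1}o)$ lies in one and the same set of the cover. Let $\A_n$ consist of them.

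Property (1) follows from Lemma \ref{tent}(2). Passing to a subsequence and relabeling, which is allowed because the $\G_n$ decrease, we obtain (2). The segments $[o,\gamma^{\pm1}o]$ with $\gamma\in\A_n$ then converge to the rays $[o,\eta^\pm)$, and (3) follows from the definition of $\G_n$.
\end{proof}

\subsection{Turns}

\begin{definition}
A {\bf turn} is an element $u\in\Gamma$ with $u\eta^-\ne\eta^+$. We denote by $\ell_u$ the oriented geodesic line from $u\eta^-$ to $\eta^+$, and by $\rho(\ell_u)$ the infimum of $\rho$ on $\ell_u$.
\end{definition}

Turns exist because $\Gamma$ is non-elementary. Seen in $\M$, the line $\ell_u$ comes in from infinity along the ray of $\eta^-$ and goes out along the ray of $\eta^+$. The next proposition is the key step of the paper.

\begin{proposition}\label{dichotomy}
Either some parabolic subgroup $P<\Gamma$ satisfies $\delta_P\ge\dinf$, or there are turns $u$ with $\rho(\ell_u)$ arbitrarily large.
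\end{proposition}

\begin{proof}
Suppose first that there is $n_0$ such that $\A_n$ contains no turn for $n\ge n_0$. Fix $\gamma_0\in\A_{n_0}$. For $n\ge n_0$ and $\gamma\in\A_n$ we have
\[
\gamma\gamma_0^{-1}\eta^+=\gamma\eta^-=\eta^+.
\]
So the stabilizer $P$ of $\eta^+$ contains all the sets $\A_n\gamma_0^{-1}$ with $n\ge n_0$. By Lemma \ref{families}(1), $P$ is infinite and $\delta_P\ge\dinf$. By Lemma \ref{families}(3) the point $\eta^+$ is not radial, so no hyperbolic element of $\Gamma$ fixes it. Hence $P$ is parabolic.

Otherwise there are turns $u\in\A_n$ with $n$ arbitrarily large. Fix $t>0$ and put $x=\eta^+_t$ and $y=u\cdot\eta^-_t$. If $n\ge t$ is large enough, Lemma \ref{families}(2) shows that $x$ and $y$ are within distance $1$ of the points of $[o,uo]$ at times $t$ and $|u|-t$. Since $u\in\G_n$, it follows that $\rho\ge t-2\Delta-1$ on $[x,y]$. By Lemma \ref{families}(3), $\rho\ge t-2\Delta$ on the rays $[x,\eta^+)$ and $[y,u\eta^-)$. These are three sides of a quadrilateral whose fourth side is $\ell_u$. Therefore $\rho(\ell_u)\ge t-3\Delta-1$.
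\end{proof}

\subsection{Blocks and chains}
Choose a point $z_u\in\ell_u$ for each turn $u$. Given turns $u,u'$ and $\gamma\in\A_n$, we define the \emph{block}
\[
I(u,\gamma,u')=[z_u,\ \gamma u'^{-1}z_{u'}].
\]

\begin{lemma}\label{blocks}
Given turns $u,u'$, there is $c=c(u,u')$ such that, for all large $n$ and all $\gamma\in\A_n$, the block $I=I(u,\gamma,u')$ has the following properties.
\begin{enumerate}
\item Its length differs from $L_n$ by at most $c$.
\item If $x\in I$ is at distance at least $t$ from both ends, then $\rho(x)\ge\min\{t,n\}-c$.
\item Its initial direction makes an angle at most $\pi/4$ with $\ell_u$, and its final direction makes an angle at most $\pi/4$ with $\gamma u'^{-1}\ell_{u'}$.
\item $\rho\ge\min\{\rho(\ell_u),\rho(\ell_{u'})\}-1$ on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The endpoints of $I$ are within $c_0=\max\{d(o,z_u),d(o,u'^{-1}z_{u'})\}$ of $o$ and $\gamma o$. Since $\gamma\in\G_n$, (H1) gives (1) and (2) with $c=3c_0+2\Delta+1$.

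As $n\to\infty$ we have $\gamma u'^{-1}z_{u'}\to\eta^+$, so $I$ converges to the ray $[z_u,\eta^+)\subseteq\ell_u$. Likewise $u'\gamma^{-1}z_u\to u'\eta^-$, so the translate $u'\gamma^{-1}I=[u'\gamma^{-1}z_u,z_{u'}]$ converges to the half of $\ell_{u'}$ that ends at $z_{u'}$. Both limits are uniform over $\gamma\in\A_n$, which proves (3).

Let $R=\min\{\rho(\ell_u),\rho(\ell_{u'})\}$. By the same convergence, for large $n$ the two end pieces of $I$ of length $R+c$ are within distance $1$ of $\ell_u$ and of $\gamma u'^{-1}\ell_{u'}$. On the rest of $I$ we have $\rho\ge R$ by (2), once $n\ge R+c$. This proves (4).
\end{proof}

We recall the stability of piecewise geodesics (see \cite[Chapter 5]{GH} or \cite[Section 3]{RV}). There are constants $D\ge1$ and $L_*\ge10D$ with the following property. Call a sequence $(y_i)$ in $\tM$, indexed by $i\ge0$ or by $i\in\Z$, a \emph{chain} if $d(y_i,y_{i+1})\ge L_*$ for all $i$ and all its interior angles are at least $\pi/2$. Then a chain converges in $\partial_\infty\tM$ at each infinite end. If $\sigma$ is the ray or line joining its extremities and $\sigma(\tau_i)$ is the point of $\sigma$ nearest to $y_i$, then
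\begin{equation}\label{chain}
d(\sigma(\tau_i),y_i)\le D\qquad\text{and}\qquad|\tau_{i+1}-\tau_i-d(y_i,y_{i+1})|\le2D.
\end{equation}
In particular $\sigma([\tau_i,\tau_{i+1}])$ lies within $D$ of $[y_i,y_{i+1}]$. We always normalize $\tau_0=0$.

Consider a sequence of blocks $I(u_i,\gamma_i,u_{i+1})$ which have length at least $L_*$ and satisfy Lemma \ref{blocks}. Put
\[
w_0=\mathrm{id},\qquad w_{i+1}=w_i\gamma_iu_{i+1}^{-1},\qquad y_i=w_iz_{u_i}.
\]
Then $[y_i,y_{i+1}]=w_iI(u_i,\gamma_i,u_{i+1})$. At $y_i$ the incoming and the outgoing directions both make an angle at most $\pi/4$ with $w_i\ell_{u_i}$. Hence $(y_i)$ is a chain, which we call the \emph{concatenation} of the blocks.

\begin{lemma}\label{separation}
Let $(y_j)$ and $(y'_j)$ be chains with geodesics $\sigma$ and $\sigma'$, and suppose that $y_j=y'_j$ for $0\le j\le i$. If $|d(y_i,y_{i+1})-d(y_i,y'_{i+1})|\le1$ and $d(y_{i+1},y'_{i+1})\ge10D+2$, then $d(\sigma(\tau_{i+1}),\sigma'(\tau_{i+1}))\ge1$.
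\end{lemma}

\begin{proof}
Both $\tau_i$ and $\tau'_i$ are within $2D$ of $d(y_0,y_i)$, so $|\tau_{i+1}-\tau'_{i+1}|\le8D+1$ by \eqref{chain}. On the other hand, $d(\sigma(\tau_{i+1}),\sigma'(\tau'_{i+1}))\ge8D+2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that $\dpar$, $\hesc$ and $\HD(\Lslow)$ are at most $\dinf$. We then show that (ii) holds whenever (i) fails. Together these statements give the theorem.

\subsection{The upper bounds}\label{ss:upper}
By Lemma \ref{tent}(2) it suffices to bound each quantity by $\delta(\G_R)$, for a fixed $R$.

Let $P$ be a parabolic subgroup with fixed point $\xi$. For $p\in P$ we have $d(\xi_t,p\cdot\xi_t)\to0$. The injectivity radius of $\M$ thus tends to zero along the ray, and so $\rho(\xi_t)\to\infty$. Choose $x\in[o,\xi)$ with $\rho\ge R+\Delta$ on $[x,\xi)$, and let $\alpha o$ be an orbit point nearest to $x$. For $p\in P$ the segment $[x,px]$ lies within $\Delta$ of $[x,\xi)\cup p[x,\xi)$, so $\rho\ge R$ on it. Lemma \ref{tent}(1) gives $\alpha^{-1}P\alpha\subseteq\G_R$. Hence $\delta_P\le\delta(\G_R)$.

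Let $Z$ be a compact invariant set on which $R\le\rho\le C$, and let $T\ge1$. Each vector of $Z$ has a lift $v$ such that $o$ is an orbit point nearest to $\pi v$. If $\gamma o$ is nearest to $\pi g_Tv$, then $\gamma\in\G_R$ and $|\gamma|\le T+2C$. By (H2), for each $r>0$ the set $Z$ is covered by $N\cdot\#\{\gamma\in\G_R:|\gamma|\le T+2C\}$ dynamical balls of length $T$ and radius $r$, with $N$ independent of $T$. Hence $h_{top}(Z)\le\delta(\G_R)$, and so $\hesc\le\delta(\G_R)$.

Finally, let $\xi\in\Lslow$ and $0<\varepsilon<1$. Choose $x\in[o,\xi)$ with $\rho\ge R$ on $[x,\xi)$. Let $\alpha o$ and $\beta_to$ be orbit points nearest to $x$ and to $\xi_t$. For large $t$ we have $\beta_t\in\alpha\G_R$. Moreover
\[
|\beta_t|=t+o(t)\qquad\text{and}\qquad\langle\xi,\beta_to\rangle_o\ge t-\rho(\xi_t)=t-o(t).
\]
So $\xi$ lies in infinitely many of the sets $\{\zeta:\langle\zeta,\beta o\rangle_o\ge(1-\varepsilon)|\beta|\}$ with $\beta\in\alpha\G_R$. By (H4) these sets have diameter $O(e^{-(1-\varepsilon)|\beta|})$. The points lying in infinitely many of them therefore form a set of dimension at most $\delta(\G_R)/(1-\varepsilon)$. Taking the countable union over $\alpha\in\Gamma$ and letting $\varepsilon\to0$, we get $\HD(\Lslow)\le\delta(\G_R)$.

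\subsection{The lower bounds}
If $\dinf=0$, then (ii) follows from the upper bounds. Assume that $\dinf>0$ and that (i) fails. Then $\delta_P<\dinf$ for every parabolic subgroup $P$. By Proposition \ref{dichotomy}, there are turns $u_k$ with $\rho(\ell_{u_k})\ge k$ for all $k\ge1$. Write $z_k=z_{u_k}$.

\subsubsection{Choice of the blocks}
Fix $k$. Take $n$ so large that the blocks $I(u_k,\gamma,u_k)$ and $I(u_k,\gamma,u_{k+1})$, for $\gamma\in\A_n$, satisfy Lemma \ref{blocks} and have length at least $L_*$. Choose $\B_k\subseteq\A_n$ such that:
\begin{itemize}
\item the lengths of the blocks $I(u_k,\gamma,u_k)$ with $\gamma\in\B_k$ lie in a single interval $[T_k,T_k+1)$;
\item their endpoints $\gamma u_k^{-1}z_k$ are pairwise at distance at least $10D+2$.
\end{itemize}
By Lemma \ref{blocks}(1) and the discreteness of $\Gamma z_k$, this can be done with $\#\A_n/\#\B_k$ bounded independently of $n$. Taking $n=n(k)$ large enough, we obtain
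\begin{equation}\label{rate}
T_k\to\infty\qquad\text{and}\qquad\frac{\log\#\B_k}{T_k+1+2D}\to\dinf.
\end{equation}
We call these blocks the \emph{$k$-loops}. We also fix one block $I(u_k,\gamma,u_{k+1})$ with $\gamma\in\A_{n(k)}$ and call it the \emph{$k$-bridge}. By Lemma \ref{blocks}(4) and \eqref{chain}, there is a constant $H_k$ such that
\begin{equation}\label{depth}
k-1-D\le\rho\le H_k
\end{equation}
on any part of the geodesic of a concatenation that corresponds to a $k$-loop or to the $k$-bridge.

\subsubsection{Construction of compact invariant sets}
Consider the geodesics of all bi-infinite concatenations of $k$-loops. Let $Z_k\subseteq T^1\M$ be the closure of the set of vectors tangent to their projections. It is invariant, and by \eqref{depth} it is compact with $\rho\ge k-1-D$ on it.

Let $0<\varepsilon<1$ be smaller than the injectivity radius on $\pi Z_k$. Extend each of the $(\#\B_k)^j$ words of $j$ loops, placed at positions $0,\dots,j-1$, to a bi-infinite sequence. The corresponding geodesics have $d(\sigma(0),z_k)\le D$. So a proportion of them, bounded below independently of $j$, have $\sigma(0)$ in a common ball of radius $\varepsilon/2$.

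By Lemma \ref{separation}, any two of these geodesics are at distance at least $1$ at some time in $[0,j(T_k+1+2D)]$. They are thus at distance exactly $\varepsilon$ at some time in this interval, and at that time their projections to $\M$ are also at distance $\varepsilon$. Hence
\[
h_{top}(Z_k)\ge\frac{\log\#\B_k}{T_k+1+2D},
\]
and \eqref{rate} gives $\hesc\ge\dinf$.

\subsubsection{Construction of a Cantor set and a bound on its dimension}
Let $(p_k)$ be a sequence of positive integers. Consider the one-sided concatenations made of $p_1$ arbitrary $1$-loops, the $1$-bridge, $p_2$ arbitrary $2$-loops, the $2$-bridge, and so on. Let $E\subseteq\partial_\infty\tM$ be the set of endpoints of the corresponding rays from $z_1$.

Let $N_i$ be the number of choices for the block in position $i\ge0$. Let $a_i$ be $T_k+1+2D$ if this block is a $k$-loop, and its length plus $2D$ if it is a bridge. Put $S_i=a_0+\dots+a_{i-1}$, so that $\tau_i\le S_i$. We choose $p_k$ so large that:
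\begin{enumerate}
\item[(a)] $p_k/k$ exceeds the values of $a_i$ for the $k$-bridge and for the $(k+1)$-loops;
\item[(b)] $H_{k+1}+d(o,z_1)\le\min\{\varphi(t),\sqrt t\}$ for all $t\ge p_k$.
\end{enumerate}

The $(k+1)$-loops begin after time $p_k$, and asymptotic rays from $o$ and $z_1$ stay within $d(o,z_1)$ of each other. So \eqref{depth} and (b) show that every $\xi\in E$ satisfies $\rho(\xi_t)\to\infty$ and $\rho(\xi_t)\le\min\{\varphi(t),\sqrt t\}$ for large $t$. It is a limit point, since orbit points nearest to $\xi_t$ converge to it. Thus $E\subseteq\Lslow$.

By (a), $S_{i+1}/S_i\to1$ and the bridges contribute $o(S_i)$ to $S_i$. Together with \eqref{rate}, this gives
\[
\frac{\log(N_0\cdots N_{i-1})}{S_{i+1}}\to\dinf.
\]
Choose the blocks independently and uniformly, and let $\mu$ be the law of the endpoint. If two sequences of blocks differ in a position smaller than $i$, then Lemma \ref{separation} and (H4) show that their endpoints are at $d_{z_1}$-distance at least $e^{-S_i}$.

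Let $0<s<\dinf$, and let $B$ be a $d_{z_1}$-ball of small radius $r$. Define $i$ by $e^{-S_{i+1}}\le2r<e^{-S_i}$. All sequences with endpoint in $B$ have the same first $i$ blocks, so
\[
\mu(B)\le(N_0\cdots N_{i-1})^{-1}\le e^{-sS_{i+1}}\le(2r)^s.
\]
The mass distribution principle gives $\HD(E)\ge s$. Hence $\HD(E)\ge\dinf$. This proves (ii) and completes the proof of Theorem \ref{main}.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:spr}]
By Theorem \ref{main}, the numbers $\HD(\Lslow)$ and $\delta_P$ are all at most $\dinf$, and one of them equals $\dinf$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:klein}]
Since $\HD(\Lambda_\Gamma)=\max\{\delta_\Gamma,\HD(\Ldiv)\}$, the hypothesis gives $\HD(\Lslow)\le\HD(\Ldiv)<\delta_\Gamma$. In constant curvature every parabolic subgroup $P$ is of divergence type, and this implies $\delta_P<\delta_\Gamma$ by \cite{DOP}. So Corollary \ref{cor:spr} applies. Finiteness of the Bowen--Margulis--Sullivan measure then follows from \cite[Theorem 7.1]{ST}. Divergence and the counting asymptotics follow from this finiteness by \cite{Ro}.
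\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:da}]
The set in question is the union of $\Ldiv$ and the set of radial limit points that diverge on average. The latter has dimension $\dinf$ by \cite[Theorem 1.2]{RV}. Now apply Theorem \ref{main} and use $\Lslow\subseteq\Ldiv$.
\end{proof}

\section{Entropy of infinite measures}

For $v,w\in T^1\M$ and $T>0$ define
\[
d_T(v,w)=\min_{\tilde v,\tilde w}\max_{0\le t\le T}d_S(g_t\tilde v,g_t\tilde w),\qquad
d^\flat_T(v,w)=\max_{0\le t\le T}d_S(g_tv,g_tw),
\]
where the minimum is over lifts to $T^1\tM$. Let $B_T(v,r)$ and $B^\flat_T(v,r)$ be the closed balls of these two metrics.

\begin{definition}\label{def:ent}
The {\bf entropy} of an invariant Radon measure $m$ is
\[
h(m)=\operatorname*{ess\,inf}_{v}\ \lim_{r\to0}\ \liminf_{T\to\infty}-\frac1T\log m(B_T(v,r)).
\]
The same formula with $B^\flat_T(v,r)$ defines $h^\flat(m)$.
\end{definition}

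Since $m$ is finite on compact sets, $0\le h^\flat(m)\le h(m)$.

\subsection{The upper bound}
The inequality $h(m)\le\dinf$ is due to \cite{RV}. We give a direct argument, which also proves Proposition \ref{flat}. Let $K_R=\{\rho\le R\}\subseteq T^1\M$. Let $E_R(L)$ be the set of $v\in K_R$ whose first return to $K_R$ under $g_1$ occurs at time $L$.

\begin{lemma}\label{cover}
Let $m\in M_\infty$ and $s\ge0$, and let $R$ satisfy $m(K_{R-1})>0$. Suppose that for every $r>0$ there is $C\ge1$ such that each $E_R(L)$ is covered by $Ce^{sL}$ sets of $d_L$-diameter at most $r$. Then $h(m)\le s$. The same holds with $d_L^\flat$ and $h^\flat$.
\end{lemma}

\begin{proof}
By conservativity, almost every $v\in K_{R-1}$ returns to $K_R$ at infinitely many integer times. Since $m$ is infinite and ergodic and $m(K_{R+1})<\infty$, the number of these returns up to time $T$ is $o(T)$.

Take $r$ smaller than the injectivity radius on $\pi K_R$. Given $\varepsilon>0$ and an integer $T$, let $F_T$ be the set of $v\in K_R\cap g_{-T}K_R$ with at most $\varepsilon T$ returns up to time $T$. Cutting orbits at their returns, we cover $F_T$ by at most
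\[
N_T=\sum_{j\le\varepsilon T}\binom Tj C^je^{sT}
\]
closed sets of $d_T$-diameter at most $r$. Here the choice of $r$ ensures that the lifts used on consecutive pieces agree at the return times. For $d^\flat_T$ there is nothing to check.

The sets of this cover with measure less than $1/(T^2N_T)$ have total measure at most $T^{-2}$. By the Borel--Cantelli lemma, for almost every $v\in K_{R-1}$ we have $m(B_T(v,r))\ge1/(T^2N_T)$ at all large return times $T$. Finally, $\limsup_T\frac1T\log N_T$ tends to $s$ as $\varepsilon\to0$.
\end{proof}

If $v\in E_R(L)$ and $L\ge2$, then $\rho(g_tv)\ge R-1$ for $0\le t\le L$. By Lemma \ref{tent}(1), this orbit segment has a lift from $B_R$ to $\gamma B_R$ with $\gamma\in\G_{R-1}$ and $|\gamma|\le L+2R$. By (H2), Lemma \ref{cover} applies with any $s>\delta(\G_{R-1})$. Letting $R\to\infty$ gives $h(m)\le\dinf$.

\begin{proof}[Proof of Proposition \ref{flat}]
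Let $\mathcal C$ be the convex hull of $\Lambda_\Gamma$. By geometric finiteness \cite{Bow}, there are a constant $R_0$ and a $\Gamma$-invariant family of disjoint open horoballs avoiding $\Gamma o$, such that $\rho\le R_0$ on the part of the $1$-neighborhood of $\mathcal C$ outside the horoballs. Fix $R>R_0+1$ with $m(K_{R-1})>0$. Below, bounded means bounded independently of $L$.

Let $\sigma:[0,L]\to\tM$ be a lift of the geodesic of $v\in E_R(L)$, with $\sigma(0)\in B_R$ and $L$ large. Its endpoints are at bounded distance from $\mathcal C$. By (H3), $\sigma([a,L-a])$ lies in the $1$-neighborhood of $\mathcal C$ for some bounded $a$. Since $\rho\ge R-1>R_0$ on this segment, it lies in a single horoball. This horoball meets $B_{R+a}$, so there are finitely many possibilities for its center $\xi$.

The points $\sigma(0)$ and $\sigma(L)$ are at bounded distance from both the horoball and $\Gamma o$, hence from the bounding horosphere. Thinness of the triangle with vertices $\sigma(0),\sigma(L),\xi$ then shows that $\sigma(L/2)$ is at bounded distance from $\xi_{L/2}$. By (H2), the first halves of the orbit segments from $E_R(L)$ fall into a bounded number of classes of diameter at most $r$. Reversing time, the same is true of the second halves.

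The distance $d^\flat_L$ is the larger of the corresponding distances on the two halves. Hence $E_R(L)$ is covered by a bounded number of sets of $d^\flat_L$-diameter at most $r$. Lemma \ref{cover} with $s=0$ gives $h^\flat(m)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{vp}}
Fix $s\in[0,\dinf]$. It remains to construct $m\in M_\infty$ with $h(m)=s$. We concatenate random blocks of infinite mean length. As the previous proof shows, the first half of an excursion may carry no information. We therefore arrange that each block is short compared with the time already elapsed.

\subsubsection{Coding}
Fix any turn $u$, and put $z=z_u$ and $c=c(u,u)$. Set
\[
C=\rho(z)+c+4D+2,\qquad F=\{f\in\Gamma:d(z,fz)\le C+2D+1\}.
\]
Choose $C\le n_1<n_2<\cdots$ such that the integers $\lambda_k=L_{n_k}$ satisfy $\lambda_{k+1}\ge4\lambda_k$. We take $n_1$ so large that all blocks $I(u,\gamma,u)$ with $\gamma\in\bigcup_k\A_{n_k}$ satisfy Lemma \ref{blocks} and are longer than $L_*+2C+2D$.

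Next choose non-empty sets $\W_k\subseteq\A_{n_k}u^{-1}$ such that $\frac1{\lambda_k}\log\#\W_k\to s$ and
\begin{equation}\label{sep}
a'\notin FaF\quad\text{for distinct }a,a'\in\W:=\textstyle\bigcup_k\W_k.
\end{equation}
Within each $\W_k$, condition \eqref{sep} costs a factor of at most $(\#F)^2$. For different values of $k$ it holds automatically if $n_1$ is large, because the lengths are far apart. We call the elements of $\W_k$ \emph{letters of type $k$}.

A sequence $\omega=(a_i)\in\W^\Z$ determines a concatenation of the blocks $[z,a_iz]$, with geodesic $\sigma$ and \emph{junction times} $\tau_i=\tau_i(\omega)$. If $a_i$ has type $k$, then Lemma \ref{blocks}(2) and \eqref{chain} give
\begin{equation}\label{tent2}
\rho(\sigma(t))\ge\min\{t-\tau_i,\ \tau_{i+1}-t,\ n_k\}-c-3D\qquad\text{for }\tau_i\le t\le\tau_{i+1}.
\end{equation}

\begin{lemma}\label{decode}
Let $\sigma'$ be a $\Gamma$-translate, with shifted parameter, of the geodesic of $\omega'\in\W^\Z$. Suppose that $d(\sigma(t),\sigma'(t))\le1$ on $[\tau_i-C,\tau_j+C]$, where $i<j$. Then $\tau_i,\dots,\tau_j$ are within $C$ of consecutive junction times of $\sigma'$, and the letters of $\omega'$ between these junctions are $a_i,\dots,a_{j-1}$.
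\end{lemma}

\begin{proof}
At a junction time of either geodesic in the given interval, the other geodesic has depth at most $\rho(z)+D+1$. By \eqref{tent2}, it has a junction time of its own within $C$. Consecutive junction times are more than $2C$ apart, so this matches consecutive junctions with consecutive junctions. Matched vertices of the two chains are points of $\Gamma z$ at distance at most $C+2D+1$. Corresponding letters therefore satisfy $a'\in FaF$, and they are equal by \eqref{sep}.
\end{proof}

\subsubsection{Construction of the measure}
Let $S$ be an ergodic automorphism of a non-atomic standard probability space $(Y,\mathbb P)$. By Rokhlin's lemma, for each $k$ there is a tower $Y_k\subseteq Y$ of height $k\lambda_k$ and total measure $1/\lambda_k$. The set of points that visit $Y_k$ at some time in $[0,k\lambda_k]$ has measure at most $2/\lambda_k$, which is summable in $k$.

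Let $\kappa(y)$ be the largest $k$ with $y\in Y_k$, and let $\kappa(y)=1$ if there is none. For $k\ge2$ we have
\[
\frac1{2\lambda_k}\le\mathbb P(\kappa=k)\le\frac1{\lambda_k}.
\]
Thus $\int\lambda_\kappa\,d\mathbb P=\infty$, and the partition defined by $\kappa$ has finite entropy. Put $k_i=\kappa(S^iy)$. By the Borel--Cantelli lemma, almost surely each sufficiently large $k$ occurs as $k_n$, with $n\ge0$, only when $n>k\lambda_k$. Hence $\lambda_{k_n}=o(n)$.

Given $(k_i)_{i\in\Z}$, choose the letters $a_i\in\W_{k_i}$ independently and uniformly. The law $\nu$ of $\omega=(a_i)$ is shift invariant. It is ergodic, being a factor of the product of $S$ with a Bernoulli shift. Since $\tau_{i+1}-\tau_i=\lambda_{k_i}+O(1)$, almost surely
\begin{equation}\label{times}
\tau_n/n\to\infty\qquad\text{and}\qquad\tau_{n+1}/\tau_n\to1.
\end{equation}

The measure of the cylinder $[a_0\cdots a_{n-1}]$ is the probability of its types multiplied by $\prod_{i<n}(\#\W_{k_i})^{-1}$. The first factor is $e^{-O(n)}$ by the Shannon--McMillan--Breiman theorem. The second is $e^{-(s+o(1))\tau_n}$, because $\log\#\W_k=s\lambda_k+o(\lambda_k)$ and $n=o(\tau_n)$. Using shift invariance and \eqref{times}, we conclude that almost surely, for all fixed $i,j\in\Z$,
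\begin{equation}\label{smb}
-\frac1{\tau_n}\log\nu[a_i\cdots a_{n+j}]\to s.
\end{equation}

Let $v(\omega)\in T^1\M$ be the projection of $\dot\sigma(0)$. The map $(\omega,t)\mapsto g_tv(\omega)$ sends the special flow over $(\W^\Z,\nu)$ with roof $\tau_1$ to the geodesic flow. Let $m$ be the image of $\nu\otimes dt$. It is invariant, and it is infinite because $\int\tau_1\,d\nu=\infty$.

By \eqref{tent2}, a letter of type $k$ with $n_k>R+c+3D$ contributes time at most $2(R+c+3D)$ in $K_R$. The remaining letters have bounded length. So $m(K_R)<\infty$, and $m$ is a Radon measure. It inherits ergodicity and conservativity from the special flow. Hence $m\in M_\infty$.

\subsubsection{Computation of the entropy}
Let $v=g_tv(\omega)$, where $0\le t<\tau_1$ and $\omega$ satisfies \eqref{times} and \eqref{smb}. Let $0<r\le1$. For large $T$ define $n$ by $\tau_n\le t+T<\tau_{n+1}$, so that $T/\tau_n\to1$.

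Suppose that a point of the special flow maps into $B_T(v,r)$. By Lemma \ref{decode}, flowing it for time $\tau_2-t$ brings it within time $C$ of a point $(\omega'',0)$ with $\omega''$ beginning with $a_2\cdots a_{n-2}$. By invariance,
\[
m(B_T(v,r))\le2C\,\nu[a_2\cdots a_{n-2}].
\]

For the reverse bound, (H3) and \eqref{chain} provide $j=j(r)$ with the following property. If $\omega'$ agrees with $\omega$ in positions $-j,\dots,n+j$, then $d_{\tau_{n+1}}(v(\omega),g_\theta v(\omega'))\le r/2$ for some $|\theta|\le2D+1$. The ball $B_{\tau_{n+1}}(v(\omega),r)$ thus contains $g_{\theta'}v(\omega')$ for all $\theta'$ in a subinterval of $[-C,C]$ of length $r$. The map $g_t$ sends this ball into $B_T(v,r)$. Since the roof exceeds $2C$, Fubini's theorem gives
\[
m(B_T(v,r))\ge r\,\nu[a_{-j}\cdots a_{n+j}].
\]
By \eqref{smb}, $-\frac1T\log m(B_T(v,r))\to s$. Hence $h(m)=s$.

Finally, let $s=\dinf>0$. We may assume that $\#\W_k\ge2$ for all $k$. Split each $\W_k$ into two nearly equal parts, and carry out the construction with one part for each $k$. Each of these uncountably many choices gives a measure of entropy $\dinf$. Almost every sequence contains all the chosen letters, and by Lemma \ref{decode} its geodesic in $\M$ determines them. Different choices therefore give mutually singular measures.\qed

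\end{document}
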